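# One sphere suffices: a short proof of the local estimate for conformal Q-curvature equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin and Yang proved that positive solutions of $(-\Delta)^m u=Ku^{\frac{n+2m}{n-2m}}$ with $(-\Delta)^s u\ge0$ for $s<m$ satisfy $u\le C\operatorname{dist}(\cdot,\Lambda)^{-\frac{n-2m}{2}}$ near a small singular set $\Lambda$, under flatness conditions on $K$. We give a short proof without moving spheres or barrier functions. We reflect the solution in a single sphere, chosen so that a principal eigenvalue equals one, and integrate against the eigenfunction. The proof also covers all compact singular sets of zero Newtonian capacity and, for the associated integral equation, all orders $0<\sigma<n/2$.

## 1. Introduction

Throughout, $n\ge2$, $0<\sigma<n/2$, and
$$\beta=\frac{n-2\sigma}{2},\qquad p=\frac{n+2\sigma}{n-2\sigma},\qquad U(x)=(1+|x|^2)^{-\beta}.$$
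Thus $\beta(p+1)=n$ and $U^{p+1}=(1+|x|^2)^{-n}$. The letter $\omega$ denotes nonnegative continuous functions with $\omega(0)=0$.

As in [JY], $\mathcal C^\beta$ means $C^\beta$ if $\beta$ is an integer. Otherwise it consists of the $f\in C^{[\beta]}$ with $|\nabla^{[\beta]}f(x)-\nabla^{[\beta]}f(y)|\le\omega(|x-y|)|x-y|^{\beta-[\beta]}$. The two conditions of [JY] on a function $K$ at a point $x_0$ are the following.

**(K1)** $K$ is $C^1$ near $x_0$. If $\nabla K(x_0)=0$, there are $\alpha>1$, $c_1,c_2>0$ and a neighbourhood of $x_0$ in which
$$c_1|x-x_0|^{\alpha-1}\le|\nabla K(x)|\le c_2|x-x_0|^{\alpha-1},$$
and in which, for each $\eta>0$ and some $\delta=\delta(\eta)>0$,
$$|\nabla K(x')-\nabla K(x)|<\eta|x-x_0|^{\alpha-1}\quad\text{whenever }|x'-x|<\delta|x-x_0|.$$

**(K2)** $K$ is $\mathcal C^\beta$ near $x_0$. If $\beta\ge2$ and $\nabla K(x_0)=0$, then near $x_0$
$$|\nabla^iK(x)|\le\omega(|x-x_0|)\,|\nabla K(x)|^{\frac{\beta-i}{\beta-1}},\qquad 2\le i\le[\beta].$$

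**Theorem 1.** *Let $\sigma=m$ be an integer with $1\le m<n/2$. Let $\Lambda\subset B_2$ be a nonempty compact set of zero Newtonian capacity. Let $K\in C(B_2)$ be positive and satisfy (K1) or (K2) at each point of $\Lambda$. Suppose that $u\in C^{2m}(B_2\setminus\Lambda)$ is positive and that in $B_2\setminus\Lambda$*
$$(-\Delta)^mu=Ku^p,\qquad (-\Delta)^su\ge0\quad(1\le s\le m-1).$$
*Then there is a constant $C$ with $u(x)\le C\operatorname{dist}(x,\Lambda)^{-\frac{n-2m}{2}}$ for all $x\in B_1\setminus\Lambda$.*

**Theorem 2.** *Let $D$ be an open ball, $\Sigma\subset\mathbb R^n$ a nonempty closed set of Lebesgue measure zero, and $d=\operatorname{dist}(\cdot,\Sigma)$. Let $K\in C(D)$ be positive and bounded, and satisfy (K1) or (K2) at each point of $\Sigma\cap D$. Let $u\in L^p(D)\cap C(D\setminus\Sigma)$ and $h\in C^1(D\setminus\Sigma)$ be positive, with*
$$u(x)=\int_D\frac{K(y)u(y)^p}{|x-y|^{n-2\sigma}}\,dy+h(x)\qquad\text{in }D\setminus\Sigma.\tag{1}$$
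*Assume that near each point of $\Sigma\cap D$, for some constants $c,C>0$,*
$$h\ge c,\qquad|\nabla h|\le Ch/d.\tag{2}$$
*Then $d^\beta u$ is bounded on $A\setminus\Sigma$ for every compact $A\subset D$.*

Every positive $h\in C^1(D)$ satisfies (2).

### Previous results

For $m=1$ and $K\equiv1$, the estimate is due to Caffarelli, Gidas and Spruck [CGS] for a point, and to Chen and Lin [CL1] for sets of zero capacity. For $m=1$ and variable $K$ see [CL2, Lin, Z, TZ]. For $m\ge2$ and $K\equiv1$, it is due to Jin and Xiong [JX] for a point, and to Du and Yang [DY1] for sets of small Minkowski dimension.

The best result we know for general $m$ and variable $K$ is that of Jin and Yang [JY].

- Their main theorem is Theorem 1 for $\Lambda\subset B_{1/2}$ of upper Minkowski dimension less than $\frac{n-2m}2$, or a closed manifold of dimension at most $\frac{n-2m}2$. Such sets have Hausdorff dimension less than $n-2$, hence zero capacity. Their hypotheses on $K$ in dimensions $2m+1$ and $2m+2$ are cases of (K2).
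- They prove Theorem 2 for $\sigma\ge1$ and $h\in C^1(D)$, and they leave $0<\sigma<1$ open.

For the fractional equation with $0<\sigma<1$, Du and Yang [DY2] treated an isolated singularity with $K\in C^1$ in low dimensions.

The only proof of the Jin–Yang theorem that we know is the original one. It runs the method of moving spheres several times. This requires pointwise estimates of Green potentials, and auxiliary functions adapted to the cases for $\alpha$ and $n$.

Recently Han, Jiang, Wang, Xiong and Zhang [HJWXZ] proved the upper bound for the second-order Yamabe equation with a non-flat metric, for $7\le n\le 29$, without moving spheres. See also [Liao]. They use the convexity of $t^p$ and a sign-changing test function. Because of the sign change, they also need a local $L^1$ estimate for the difference between the solution and a corrected bubble.

### What is new

The main contribution is the proof. One inequality, Proposition 3, replaces all the moving-sphere arguments of [JY]. Its test function is nonnegative, so the convexity remainder is simply discarded. We need no barrier, no maximum principle for the reflected difference, and no quantitative estimate of the distance to a bubble. Conditions (K1) and (K2) enter only through an elementary Taylor estimate, Lemma 4.

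Two extensions of [JY] come with the proof: the range $0<\sigma<1$ in Theorem 2, and arbitrary compact sets of zero capacity in Theorem 1.

Several ingredients are borrowed. The reflection identity (4) is from [Li]. Off-centre spheres are used to detect $\nabla K$ in [Z, JY]. Combining convexity with a first eigenvalue on one side of a reflection is an idea of Pacella [P], in the setting of symmetry problems. The localisation in Section 4 adapts that of [JX, JY].

Apart from textbook analysis and potential theory, we use one external result, which [JY] also uses.

**Classification theorem** ([CLO], [Li]). *There is $\kappa=\kappa(n,\sigma)>0$ such that, with*
$$If(x)=\kappa\int_{\mathbb R^n}|x-y|^{-2\beta}f(y)\,dy,$$
*the positive continuous solutions of $w=I(w^p)$ on $\mathbb R^n$ are exactly the functions $U_{\tau,\xi}(x)=\tau^{-\beta}U((x-\xi)/\tau)$ with $\tau>0$ and $\xi\in\mathbb R^n$.*

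## 2. The key inequality

The following proposition says that a bubble can form only where the coefficient is not too well approximated by an affine function.

**Proposition 3.** *Let $w_j,k_j,h_j\ge0$ be measurable functions on $\mathbb R^n$ with $k_jw_j^p\in L^1$ and*
$$w_j=I(k_jw_j^p)+h_j\quad\text{a.e.}$$
*Assume that the $k_j$ are uniformly bounded, and that each has compact support and is continuous almost everywhere. Assume that, for some numbers $t_j>0$,*
$$w_j\to U,\qquad k_j\to1,\qquad h_j/t_j\to1\qquad\text{locally uniformly.}$$
*Let $\ell_j$ be any affine functions. Then along a subsequence, with $C$ independent of $j$,*
$$t_j+|\nabla\ell_j|\le C\int_{\mathbb R^n}|k_j-\ell_j|\,U^{p+1}.\tag{3}$$

*Proof.* Fix a unit vector $a$. The statement is unchanged if we rotate the data for each $j$, so we may assume $\nabla\ell_j=-|\nabla\ell_j|\,a$. We use spheres centred at $a$ of radius $\lambda\in[1,2]$, and we put $Q=B_2(a)$.

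**Step 1: reflection.** Set
$$J(x)=\frac{\lambda}{|x-a|},\qquad x^\lambda=a+J(x)^2(x-a),\qquad \rho(x)=\Big(\lambda-\frac{|x-a|^2}{\lambda}\Big)_+,$$
and write $w^\lambda(x)=J(x)^{2\beta}w(x^\lambda)$ and $f^\sharp(x)=J(x)^{2\beta p}f(x^\lambda)$. Define
$$S(x,y)=\big(|x-y|^2+\rho(x)\rho(y)\big)^{1/2},\qquad G_\lambda(x,y)=\kappa\big(|x-y|^{-2\beta}-S(x,y)^{-2\beta}\big).$$
The kernel $G_\lambda$ is symmetric and at most $\kappa|x-y|^{-2\beta}$. On $B_\lambda(a)\times B_\lambda(a)$ it is positive and strictly increasing in $\lambda$, and elsewhere it vanishes. We also write $G_\lambda$ for its integral operator.

For $x,y\in B_\lambda(a)$ we have $|x^\lambda-y^\lambda|=J(x)J(y)|x-y|$ and $|x-y^\lambda|=J(y)S(x,y)$. The inversion has Jacobian $J^{2n}=J^{2\beta}J^{2\beta p}$. Let $f\in L^1(\mathbb R^n)$. Inverting the exterior part of the integral gives, a.e. in $B_\lambda(a)$,
$$If(x)=\kappa\int_{B_\lambda(a)}\Big(\frac{f(y)}{|x-y|^{2\beta}}+\frac{f^\sharp(y)}{S^{2\beta}}\Big)dy,\qquad (If)^\lambda(x)=\kappa\int_{B_\lambda(a)}\Big(\frac{f(y)}{S^{2\beta}}+\frac{f^\sharp(y)}{|x-y|^{2\beta}}\Big)dy.$$
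Hence
$$(If)^\lambda-If=G_\lambda(f^\sharp-f)\qquad\text{a.e. in }B_\lambda(a).\tag{4}$$

We first apply this to the bubble. Let
$$V=pU^{p-1},\qquad Z=\frac1\beta\frac{d}{dt}\Big|_{t=0}U_{1-t,\,ta}=\frac{2-|x-a|^2}{1+|x|^2}\,U.$$
Differentiating the equation for $U_{1-t,ta}$ gives $Z=I(VZ)$. For $\lambda=\sqrt2$ one computes
$$1+|x^\lambda|^2=J^2(1+|x|^2),\qquad 2-|x^\lambda-a|^2=-J^2(2-|x-a|^2).$$
So for this radius $U^\lambda=U$, $Z^\lambda=-Z$ and $(VZ)^\sharp=-VZ$. Since $Z>0$ exactly on $B_{\sqrt2}(a)$, identity (4) gives
$$Z_+=G_{\sqrt2}(VZ_+).\tag{5}$$

**Step 2: choice of the sphere.** Let $V_{j,\lambda}(x)=p\,k_j(x^\lambda)\,w_j(x)^{p-1}$. For large $j$ these functions are uniformly bounded on $Q$. For any radii $\lambda_j\in[1,2]$ we have $V_{j,\lambda_j}\to V$ pointwise on $Q\setminus\{a\}$.

*Claim. Along a subsequence there are radii $\lambda_j\to\sqrt2$ and uniformly bounded functions $\psi_j\ge0$ on $Q$ such that, with $V_j=V_{j,\lambda_j}$,*
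$$\psi_j=G_{\lambda_j}(V_j\psi_j),\qquad\psi_j\to Z_+\ \text{ a.e.}\tag{6}$$

Consider the self-adjoint operators on $L^2(Q)$
$$T_\lambda=\sqrt V\,G_\lambda\sqrt V,\qquad T_{j,\lambda}=\sqrt{V_{j,\lambda}}\,G_\lambda\sqrt{V_{j,\lambda}}.$$
Their kernels, like $G_\lambda$, lie between $0$ and $C|x-y|^{2\sigma-n}$. The part of such a kernel with $|x-y|<\delta$ has operator norm $O(\delta^{2\sigma})$ by Young's inequality. The rest is a bounded kernel, hence Hilbert–Schmidt. Therefore these operators are compact, and a.e. convergence of their kernels implies convergence in norm. In particular,
$$\lambda\mapsto T_{j,\lambda}\text{ is norm continuous},\qquad \|T_{j,\lambda_j}-T_\lambda\|\to0\ \text{ whenever }\lambda_j\to\lambda.\tag{7}$$

For each of these operators $T$, the norm $\|T\|$ is an eigenvalue with a nonnegative eigenfunction, because $|\langle Tf,f\rangle|\le\langle T|f|,|f|\rangle$. For $T=T_\lambda$ this inequality is strict if $f$ changes sign on $B_\lambda(a)$. So every eigenfunction for $\|T_\lambda\|$ has one sign on $B_\lambda(a)$, and it vanishes outside that ball.

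By (5), $f_\infty=\sqrt VZ_+$ satisfies $T_{\sqrt2}f_\infty=f_\infty$. By the previous paragraph, no eigenfunction for $\|T_{\sqrt2}\|$ is orthogonal to $f_\infty$. Hence $\|T_{\sqrt2}\|=1$, and the corresponding eigenspace is spanned by $f_\infty$.

The norm $\|T_\lambda\|$ is strictly increasing in $\lambda$. To see this, test $T_{\lambda'}$, for $\lambda'>\lambda$, on the nonnegative eigenfunction of $T_\lambda$ and use the monotonicity of $G_\lambda$. Thus $\|T_1\|<1<\|T_2\|$. By (7) and the intermediate value theorem, for large $j$ there is $\lambda_j\in(1,2)$ with
$$\|T_{j,\lambda_j}\|=1.$$
Every limit point $\lambda$ of $(\lambda_j)$ has $\|T_\lambda\|=1$, so $\lambda_j\to\sqrt2$.

Choose $f_j\ge0$ with $T_{j,\lambda_j}f_j=f_j$ and $\|f_j\|_2=\|f_\infty\|_2$. Then $f_j-T_{\sqrt2}f_j\to0$ in $L^2$. By compactness a subsequence of $(f_j)$ converges in $L^2$, and its limit can only be $f_\infty$.

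Put $\psi_j=G_{\lambda_j}(\sqrt{V_j}f_j)\ge 0$. Then $\sqrt{V_j}\psi_j=f_j$, which gives the equation in (6). By (5), $\psi_j\to Z_+$ in $L^2$, hence a.e. along a subsequence. Finally, $\psi_j\le C(|x|^{-2\beta}1_{B_4})*\psi_j$, and $|x|^{-2\beta}1_{B_4}\in L^q$ for some $q>1$. Finitely many applications of Young's inequality give $\|\psi_j\|_\infty\le C\|\psi_j\|_2\le C$. This proves the claim.

**Step 3: testing.** Let a star denote reflection with $\lambda=\lambda_j$. On $B_{\lambda_j}(a)$ put
$$\varphi=w_j^*-w_j,\qquad \Phi(x)=k_j(x^*)\,w_j^*(x)^p-k_j(x)\,w_j(x)^p.$$
Identity (4) and the convexity of $t^p$ give, respectively,
$$\varphi=G_{\lambda_j}\Phi+h_j^*-h_j,\qquad\quad \Phi\ge V_j\varphi+\big(k_j(x^*)-k_j(x)\big)w_j^p.\tag{8}$$

The function $k_j(x^*)(w_j^*)^p$ is integrable on this ball, because $k_jw_j^p$ is integrable with compact support. Also $w_j$ and $h_j$ are bounded there, and $0\le h_j^*\le w_j^*\le1+(w_j^*)^p$. So $\Phi$, $V_j\varphi$ and $V_jh_j^*$ are integrable.

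Multiply the equation in (8) by $V_j\psi_j$ and integrate. By (6) and the symmetry of $G_{\lambda_j}$,
$$\int_Q V_j\psi_j\varphi=\int_Q\psi_j\Phi+\int_Q V_j\psi_j(h_j^*-h_j).$$
Now insert the inequality in (8). The terms containing $\varphi$ cancel, leaving
$$\int_QV_j\psi_j\,(h_j^*-h_j)+\int_Q\big(k_j(x^*)-k_j(x)\big)\,w_j^p\psi_j\le0.\tag{9}$$

**Step 4: passing to the limit.** Since $h_j^*\ge0$ and $h_j/t_j\to1$ locally uniformly, Fatou's lemma gives
$$\liminf_{j\to\infty}\frac1{t_j}\int_QV_j\psi_j(h_j^*-h_j)\ \ge\ A_1:=\int_Q VZ_+\Big[\Big(\frac{\sqrt2}{|x-a|}\Big)^{2\beta}-1\Big]>0.$$

In the second integral of (9), write $k_j=\ell_j+r_j$. The affine part gives $\ell_j(x^*)-\ell_j(x)=|\nabla\ell_j|\,a\cdot(x-x^*)$. On $Q$ we have $|x-x^*|\le C/|x-a|$, which is integrable because $n\ge2$. By dominated convergence,
$$\int_Qa\cdot(x-x^*)\,w_j^p\psi_j\ \longrightarrow\ A_2:=\int_{B_{\sqrt2}(a)}a\cdot(x-x^{\sqrt2})\,U^pZ.$$
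By Step 1, the inversion $x\mapsto x^{\sqrt2}$ changes the sign of the measure $U^pZ\,dx$. Therefore
$$A_2=\int_{\mathbb R^n}(a\cdot x)\,U^pZ=\int_{\mathbb R^n}\frac{(a\cdot x)(1-|x|^2+2a\cdot x)}{(1+|x|^2)^{n+1}}\,dx=\int_{\mathbb R^n}\frac{2(a\cdot x)^2}{(1+|x|^2)^{n+1}}\,dx>0.$$

The functions $w_j^p\psi_j$ are uniformly bounded and vanish outside $B_{\lambda_j}(a)$. So the contribution of $r_j$ is at most, in absolute value,
$$C\int_{B_{\lambda_j}(a)}\big(|r_j(x)|+|r_j(x^*)|\big)\,dx=C\int_{\mathbb R^n}|r_j|\min(1,J^{2n})\le C\int_{\mathbb R^n}|r_j|\,U^{p+1}.$$
Thus (9) yields $\frac12A_1t_j+\frac12A_2|\nabla\ell_j|\le C\int|r_j|U^{p+1}$ for large $j$, which is (3). $\square$

## 3. Proof of Theorem 2

We first record the only consequence of (K1) and (K2) that we need.

**Lemma 4.** *Let $K$ be a bounded measurable function on $\mathbb R^n$ satisfying (K1) or (K2) at $0$. Let $g=0$ if (K2) holds with $\beta<1$, and let $g=\nabla K$ otherwise. Then, as $x\to0$ and $\varepsilon/|x|\to0^+$,*
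$$\int_{\mathbb R^n}\big|K(x+\varepsilon z)-K(x)-\varepsilon g(x)\cdot z\big|\,U(z)^{p+1}\,dz=o\big(\varepsilon|g(x)|+\varepsilon^\beta\big).$$

*Proof.* Write $y=\varepsilon z$, $g=g(x)$ and $E(y)=|K(x+y)-K(x)-g\cdot y|$. Note that $\int|z|^sU^{p+1}<\infty$ for $0\le s<n$.

Fix a small $r>0$ such that the hypotheses hold on $\overline{B}_{2r}$, and let $|x|<r$. For $|y|\ge r$ we have $E(y)\le C|y|$, so this region contributes $O(\varepsilon^n)=o(\varepsilon^\beta)$. It remains to treat $|y|<r$.

*Case (K1).* If $\nabla K(0)\ne0$ and $r$ is small, the two inequalities in (K1) hold with $\alpha=1$, by continuity of $\nabla K$. So they always hold with some $\alpha\ge1$. Given $\eta>0$, take $\delta=\delta(\eta)<1$.

For $|y|<\delta|x|$ we have $E(y)\le\eta|x|^{\alpha-1}|y|\le\eta c_1^{-1}|g||y|$. This region contributes at most $C\eta\,\varepsilon|g|$.

For $\delta|x|\le|y|<r$ we have $E(y)\le C_\delta|y|^\alpha$. This region contributes at most
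$$C_\delta\,\varepsilon^n\int_{\delta|x|}^rt^{\alpha-n-1}dt\le\begin{cases}C_\delta(\varepsilon/|x|)^{n-1}\,\varepsilon|x|^{\alpha-1}=o(\varepsilon|g|)&\text{if }\alpha<n,\\[2pt] C_\delta\,\varepsilon^n\log(1/\varepsilon)=o(\varepsilon^\beta)&\text{if }\alpha\ge n.\end{cases}$$
Since $\eta$ is arbitrary, this case is proved.

*Case (K2).* If $\beta\ge2$ we may assume $\nabla K(0)=0$, since otherwise (K1) holds. Taylor's formula gives
$$E(y)\le\omega(|y|)|y|^\beta+C\sum_{2\le i\le[\beta]}|\nabla^iK(x)||y|^i,$$
where the sum is empty if $\beta<2$. Since $\beta<n$, the first term contributes $o(\varepsilon^\beta)$ by dominated convergence. The $i$-th term contributes at most a constant times
$$\varepsilon^i|\nabla^iK(x)|\le\omega(|x|)\,(\varepsilon|g|)^{\frac{\beta-i}{\beta-1}}(\varepsilon^\beta)^{\frac{i-1}{\beta-1}}\le\omega(|x|)\,\big(\varepsilon|g|+\varepsilon^\beta\big).\qquad\square$$

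*Proof of Theorem 2.* Suppose the conclusion fails. After a translation, there are points $y_j\to0\in\Sigma\cap D$ with $d(y_j)^\beta u(y_j)\to\infty$.

Multiplying $u$, $h$ and $K$ by suitable constants, we may assume that $K(0)=1$ and that the integral in (1) carries the factor $\kappa$. Outside $D$ set $K=h=0$ and define $u$ by that integral. Then $u=I(Ku^p)+h$ a.e. in $\mathbb R^n$.

*Rescaling.* We use the standard selection of points. Let $r_j=d(y_j)/2$, and let $x_j$ maximise $(r_j-|x-y_j|)^\beta u(x)$ over $\overline B_{r_j}(y_j)$. Put
$$s_j=\tfrac12(r_j-|x_j-y_j|),\qquad\varepsilon_j=u(x_j)^{-1/\beta}.$$
Then $(2s_j/\varepsilon_j)^\beta\ge r_j^\beta u(y_j)\to\infty$. On $B_{s_j}(x_j)$ we have $u\le2^\beta u(x_j)$ and $d\ge s_j$. In particular,
$$x_j\to0,\qquad\varepsilon_j/|x_j|\to0.\tag{10}$$

Define
$$w_j(z)=\varepsilon_j^\beta u(x_j+\varepsilon_jz),\qquad k_j(z)=K(x_j+\varepsilon_jz),\qquad h_j(z)=\varepsilon_j^\beta h(x_j+\varepsilon_jz).$$
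Then $w_j=I(k_jw_j^p)+h_j$ and $w_j(0)=1$. For $|z|<s_j/\varepsilon_j$ we have $w_j\le2^\beta$ and, by (2), $|\nabla\log h_j|\le C\varepsilon_j/s_j\to0$. Hence
$$t_j:=h_j(0)\ge c\,\varepsilon_j^\beta,\qquad h_j/t_j\to1\ \text{ and }\ k_j\to1\ \text{ locally uniformly.}\tag{11}$$

*The limit is a bubble.* For $R>0$ write
$$w_j=I(1_{B_R}k_jw_j^p)+F_{j,R},\qquad F_{j,R}=I(1_{\mathbb R^n\setminus B_R}k_jw_j^p)+h_j.$$
For large $j$ the first terms are equicontinuous, since their densities are uniformly bounded and supported in $\overline B_R$. Differentiating the kernel gives $|\nabla F_{j,R}|\le(4\beta/R)F_{j,R}$ on $B_{R/2}$ for large $j$, and there $0<F_{j,R}\le2^\beta$. So a subsequence of $(w_j)$ converges locally uniformly to a continuous $w\ge0$ with $w(0)=1$.

The limits $F_R=w-I(1_{B_R}w^p)\ge0$ satisfy $F_R(z)\le e^{4\beta|z-z'|/R}F_R(z')$ for $z,z'\in B_{R/2}$. As $R\to\infty$ they therefore decrease to a constant $F\ge0$, and $w=I(w^p)+F$. Since $w\ge F$ and $I(1)=\infty$, we must have $F=0$. So $w=I(w^p)>0$, and $w=U_{\tau,\xi}$ by the classification theorem.

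Replace $(x_j,\varepsilon_j)$ by $(x_j+\varepsilon_j\xi,\ \tau\varepsilon_j)$. This preserves (10) and (11), and now $w_j\to U$ locally uniformly.

*Contradiction.* Apply Proposition 3 with $\ell_j(z)=K(x_j)+\varepsilon_jg(x_j)\cdot z$, and then Lemma 4. Along a subsequence,
$$c\,\varepsilon_j^\beta+\varepsilon_j|g(x_j)|\le C\int_{\mathbb R^n}|k_j-\ell_j|\,U^{p+1}=o\big(\varepsilon_j^\beta+\varepsilon_j|g(x_j)|\big).$$
This is impossible. $\square$

## 4. Proof of Theorem 1

By compactness and Theorem 2, it suffices to show that each $x_0\in\Lambda$ is the centre of a ball $D\Subset B_2$ in which (1) and (2) hold, with $\Sigma=\Lambda$ and with $K$ multiplied by a positive constant. We do not need the differential equation to hold across $\Lambda$, because (2) allows $h$ to contain potentials of measures on $\Lambda$.

Fix a ball $B\Subset B_2$ centred at $x_0$, and let $B'$ be the concentric ball of half the radius. Let $\mathcal G$ be the Dirichlet Green operator of $-\Delta$ in $B$. We use two classical facts [AG, Chapters 4 and 5].

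- A compact set $\Lambda$ of zero capacity has measure zero. Every nonnegative superharmonic function on $B_2\setminus\Lambda$ extends to one on $B_2$.
- If $v$ is superharmonic in $B_2$, then $v\in L^1_{\rm loc}$ and $-\Delta v$ is a nonnegative Radon measure. If $v\ge b$ on $B$ for a constant $b$, then $v\ge b+\mathcal G(-\Delta v)$ on $B$, by the Riesz decomposition.

Let $u_s=(-\Delta)^su$ on $B_2\setminus\Lambda$ for $0\le s\le m$. The functions $u_0,\dots,u_{m-1}$ are nonnegative and superharmonic, so they extend to $B_2$. There
$$-\Delta u_{s-1}=u_s\,dx+\mu_s\qquad(1\le s\le m),$$
with finite measures $\mu_s\ge0$ carried by $\Lambda$. In particular $u_m=Ku^p\in L^1_{\rm loc}(B_2)$, so $u\in L^p_{\rm loc}(B_2)$. By the minimum principle, $u\ge2c$ on $B$ for some $c>0$.

Put $\nu_s=\mu_s$ for $s<m$, and $\nu_m=\mu_m+Ku^p\,dx$. Iterating the last display and the second fact gives
$$(-\Delta)^mu=\sum_{s=1}^m(-\Delta)^{m-s}\nu_s,\qquad u\ge2c+\sum_{s=1}^m\mathcal G^s\nu_s\quad\text{in }B.\tag{12}$$

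For $1\le s\le m$, let $\Gamma_s=\gamma_s|x|^{2s-n}$ be the fundamental solution of $(-\Delta)^s$. Here $\gamma_s>0$ because $2s<n$. If $\nu\ge0$ is a finite measure on $B$, then $\Gamma_s*\nu-\mathcal G^s\nu$ is annihilated by $\Delta^s$ in $B$, and its $L^1(B)$ norm is at most $C\nu(B)$. Interior estimates for polyharmonic functions give
$$|\Gamma_s*\nu-\mathcal G^s\nu|\le C_0\,\nu(B)\qquad\text{a.e. in }B',\tag{13}$$
with $C_0$ independent of $\nu$.

No $\nu_s$ has an atom at $x_0$. Otherwise (12) and (13) would give $u\ge c'|x-x_0|^{2s-n}-C$ near $x_0$ with $c'>0$. This contradicts $u\in L^p_{\rm loc}$, since $(n-2s)p\ge n+2m$.

We can therefore choose a ball $D\subset B'$ centred at $x_0$ with $C_0\sum_s\nu_s(D)\le c$. By (12) and (13), the function
$$H=u-\sum_{s=1}^m\Gamma_s*(\nu_s|_D)$$
satisfies $\Delta^mH=0$ in $D$ and $H\ge c$ a.e. in $D$. By Weyl's lemma we may take $H$ smooth in $D$. Thus
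$$u(x)=\gamma_m\int_D\frac{K(y)u(y)^p}{|x-y|^{n-2m}}\,dy+h(x),\qquad h=H+\sum_{s=1}^m\Gamma_s*(\mu_s|_D)\ge c.$$
This holds a.e. in $D$, hence everywhere in $D\setminus\Lambda$ by continuity.

Since $\mu_s$ is carried by $\Lambda$, the function $h$ is smooth in $D\setminus\Lambda$, and
$$\big|\nabla\big(\Gamma_s*(\mu_s|_D)\big)\big|\le\frac{n-2s}{\operatorname{dist}(\cdot,\Lambda)}\;\Gamma_s*(\mu_s|_D).$$
Also $\nabla H$ is locally bounded in $D$. So (2) holds, and Theorem 2 applies with $\gamma_mK$ in place of $K$. $\square$
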